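\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}_0}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dira}{\operatorname{DirA}}
\newcommand{\ldira}{\operatorname{LDirA}}
\newcommand{\der}{\operatorname{Der}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ap}{\mathrm{A}^{+}}

\begin{document}

\title[The Bishop--Phelps theorem for Lipschitz functions]{The Bishop--Phelps theorem for Lipschitz functions on Banach spaces}
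\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real Banach spaces on which the directionally norm-attaining Lipschitz functions are dense. They are the spaces whose unit ball satisfies a variational principle for seminorms, a condition lying strictly between the Radon--Nikod\'ym property and Lindenstrauss's property A. In particular, denseness fails on $c_0$, $L_1[0,1]$ and $C[0,1]$, which answers a question of Kadets, Mart\'in and Soloviova. Whenever it fails, the functions that cannot be approximated contain, together with zero, an isometric copy of $\ell_\infty$. In the positive direction, if $X$ and $Y$ have the Radon--Nikod\'ym property, then a residual set of Lipschitz maps from $X$ to $Y$ attain their norm through a derivative. For separable $X$ we find all the pairs $(X,Y)$ for which such maps are dense. It follows that a Banach space has the Radon--Nikod\'ym property if and only if the Bishop--Phelps theorem for real-valued Lipschitz functions holds in each of its equivalent norms.
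\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ between Banach spaces is called \textit{norm-attaining} if $\|Tx\|=\|T\|$ for some norm-one vector $x$. The study of such operators began with the theorem of E.~Bishop and R.R.~Phelps \cite{BP61} that the norm-attaining functionals are dense in the dual of every Banach space. J.~Lindenstrauss \cite{L63} showed that this fails for operators. He said that $X$ has \textit{property A} if the norm-attaining operators on $X$ are dense for every range space, and he proved that $c_0$, $L_1[0,1]$ and $C[0,1]$ do not have it. J.~Bourgain \cite{Bourgain77} proved that the Radon--Nikod\'ym property (RNP) implies property A, and R.~Huff \cite{Huff80} proved that every space without the RNP has an equivalent norm failing property A. C.~Stegall \cite{Stegall78} turned Bourgain's theorem into a variational principle.

All Banach spaces in this paper are \textit{real} and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. The space $\Lip(X,Y)$ consists of the Lipschitz maps $F:X\to Y$ with $F(0)=0$, normed by the Lipschitz constant. Here and in similar notation we omit $Y$ when $Y=\bbr$. For $x,v\in X$ and $t\neq0$ we put
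\[
Q_F(x,v,t):=\frac{F(x+tv)-F(x)}{t},
\]
so that $\|F\|=\sup\{\|Q_F(x,v,t)\|: x\in X,\ v\in S_X,\ t>0\}$.

The first attempt at a Bishop--Phelps theorem for Lipschitz functions is to ask that this supremum be a maximum. V.~Kadets, M.~Mart\'in and M.~Soloviova \cite[Theorem 2.3]{KMS16} showed that the resulting \textit{strongly norm-attaining} functions are not dense for any Banach space $X$; see \cite{CCGMR19,JMR23} for this notion on metric spaces. Weaker notions were therefore studied in \cite{CCM20,Godefroy16,KMS16}. A map $F\in\Lip(X,Y)$ attains its norm
\begin{itemize}
\itemsep0.25em
\item \textit{directionally} if there are $x_n\in X$, $v_n\in S_X$ and $t_n>0$ such that $(v_n)$ converges and $Q_F(x_n,v_n,t_n)$ converges to a vector of norm $\|F\|$;
\item \textit{locally directionally} if, in addition, $(x_n)$ converges and $t_n\to0$;
\item \textit{through a derivative} if, for some $x\in X$ and $u\in S_X$, the limit $\lim_{t\to0}Q_F(x,u,t)$ exists and has norm $\|F\|$.
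\end{itemize}
The corresponding sets satisfy
\[
\der(X,Y)\subseteq\ldira(X,Y)\subseteq\dira(X,Y).
\]
A linear functional belongs to any of them exactly when it attains its norm in the usual sense.

The main theorem of \cite{KMS16} says that uniformly convex spaces have a local directional Bishop--Phelps--Bollob\'as property, so $\ldira(X)$ is dense for these spaces. Its authors point out that they could not find any Banach space failing this property, or even its non-local version. The negative results of G.~Godefroy \cite{Godefroy16} need an infinite-dimensional range. G.~Choi, Y.S.~Choi and M.~Mart\'in \cite{CCM20} characterized the RNP of the range space by the denseness of norm-attaining Lipschitz maps, and extended the positive result of \cite{KMS16} to certain compact maps. More recently, G.~Choi, M.~Jung, H.J.~Lee and \'O.~Rold\'an \cite{CJLR24} proved that $(\Lip(X)\setminus\ldira(X))\cup\{0\}$ always contains an isometric copy of $\ell_\infty$. For several classes of metric spaces they also found such a copy outside the \textit{closure} of the strongly norm-attaining functions. To our knowledge, it has remained unknown whether a real-valued function can lie outside the closure of $\dira(X)$, or even of $\der(X)$.

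We address the following two questions.
\begin{enumerate}[label=(Q\arabic*)]
\itemsep0.25em
\item Is $\dira(X)$ dense in $\Lip(X)$ for every $X$? If not, for which $X$ is it dense?\label{q1}
\item For which $X$ and $Y$ is $\der(X,Y)$ dense in $\Lip(X,Y)$?\label{q2}
\end{enumerate}
Both answers involve a single condition. We say that $X$ has \textit{property $\Ap$} if, for every continuous seminorm $q$ on $X$ and every $\eps>0$, there is $x^*\in X^*$ with $\|x^*\|<\eps$ such that $q+x^*$ attains its supremum on $B_X$.

In Section \ref{section:dira} we settle \ref{q1} for all Banach spaces: \textit{$\dira(X)$ is dense if and only if $X$ has property $\Ap$} (Theorem \ref{thm:dira}). Otherwise there is an isometric copy of $\ell_\infty$ that meets $\overline{\dira(X)}$ only at zero. Thus the Bishop--Phelps theorem for real-valued Lipschitz functions implies the one for linear operators into all range spaces, and it fails on $c_0$, $L_1[0,1]$ and $C[0,1]$. We also show that the directional Bishop--Phelps--Bollob\'as property fails already in dimension two.

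In Section \ref{section:der} we answer \ref{q2} when $X$ has the RNP or an equivalent locally uniformly rotund (LUR) norm, and hence for every separable $X$: \textit{$\der(X,Y)$ is dense if and only if it is residual, if and only if $X$ has property $\Ap$ and $Y$ has the RNP} (Theorem \ref{thm:pairs}). This yields a Lipschitz version of the Bourgain--Huff theorem: \textit{$X$ has the RNP if and only if $\dira(X)$, or equivalently $\der(X)$, is dense for every equivalent norm} (Corollary \ref{cor:rnp}).

In Section \ref{section:A} we construct a separable space with property A on which $\dira(X)$ is not dense. So property $\Ap$ cannot be replaced by property A in these results.

\section{Denseness of directionally norm-attaining Lipschitz functions}\label{section:dira}

We first restate directional attainment in terms of convex functions. For $F\in\Lip(X,Y)$, the formula
\[
q_F(v):=\sup\{\|Q_F(x,v,t)\|: x\in X,\ t>0\}
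\]
defines a seminorm on $X$, and $\sup_{B_X}q_F=\|F\|$. For $f\in\Lip(X)$ and a non-empty open convex set $U\subseteq X$, put
\[
p_{f,U}(v):=\sup\{Q_f(x,v,t): t>0,\ x\in U,\ x+tv\in U\},\qquad p_f:=p_{f,X}.
\]
The function $p_{f,U}$ is sublinear. Indeed, a segment in $U$ with direction $v_1+v_2$ contains arbitrarily short subsegments on which the quotient is at least as large. A short enough one can be replaced by two steps inside $U$, with directions $v_1$ and $v_2$.

We have $q_f=\max\{p_f,p_{-f}\}$ and $\sup_{S_X}p_f=\|f\|$. Since $p_f$ is continuous,
\[
f\in\dira(X)\iff p_f(u)=\|f\|\text{ for some }u\in S_X.
\]
In that case we say that $f$ \textit{attains its norm in the direction $u$}.

For the rest of this section, fix $e\in S_X$, let $U_n$ be the open ball of radius $1$ centered at $3ne$ for $n\in\bbn$, and let $U=\bigcup_nU_n$. A family of segments in $U$ is called \textit{dense} if their pairs of endpoints are dense in $\bigcup_n(U_n\times U_n)$.

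The first lemma gives a function whose slope is extreme along a dense family of segments. It is a Baire category argument of the kind used for typical Lipschitz functions in \cite{BW00,PT94}. Some care is needed because $X$ may be non-separable.

\begin{lemma}\label{lem:typical}
Let $q\leq\|\cdot\|$ be an equivalent norm on $X$. Then there are a function $f:X\to\bbr$ vanishing outside $U$ and a dense family $\mathcal S$ of segments in $U$ such that
\begin{enumerate}
\itemsep0.25em
\item[\textup{(a)}] $|f(x)-f(y)|\leq q(x-y)$ for all $x,y\in X$;
\item[\textup{(b)}] if $[x,y]\in\mathcal S$, then $\left|\frac{d}{dt}f(x+t(y-x))\right|=q(y-x)$ for almost every $t\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, distances, lengths and Lipschitz constants refer to $q$. Call a non-empty family of segments \textit{separated} if, for some $s>0$, its members have length at least $s$ and lie at distance at least $s$ from each other and from $X\setminus U$.

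\textbf{Claim A}: There are countably many separated families whose union $\mathcal S$ is dense.

If $X$ is separable, we use families with one member. Otherwise, let $\Gamma$ be the density character of $X$, viewed as an initial ordinal, and let $\{(a_\xi,b_\xi)\}_{\xi<\Gamma}$ be dense in $X\times X$. Fix $k\in\bbn$. We choose vectors $z_\xi$ by transfinite induction. The closed linear span $E_\xi$ of
\[
\{a_\zeta,b_\zeta:\zeta\leq\xi\}\cup\{z_\zeta:\zeta<\xi\}
\]
has density character less than $\Gamma$, so it is a proper subspace. Riesz's lemma gives $z_\xi$ with $q(z_\xi)=1/k$ and $\dist(z_\xi,E_\xi)\geq1/(2k)$. The segments $[a_\xi,b_\xi]+z_\xi$ are then at mutual distance at least $1/(2k)$. For $j\in\bbn$, keep those whose length and distance to $X\setminus U$ are both at least $1/j$. The non-empty families obtained as $k$ and $j$ vary prove the claim.

Let $\mathcal B$ be the set of $1$-Lipschitz functions vanishing outside $U$. These functions are bounded by $1$, and $\mathcal B$ is complete in the uniform metric. For a segment $I$ of length $|I|$, let $V_N(f,I)$ be the sum of the absolute increments of $f$ over the partition of $I$ into $N$ equal parts.

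\textbf{Claim B}: For every separated family $\mathcal T$ and every $j\in\bbn$, the set
\[
\Big\{f\in\mathcal B:\ \inf_{I\in\mathcal T}\frac{V_N(f,I)}{|I|}>1-\frac1j\text{ for some }N\in\bbn\Big\}
\]
is open and dense in $\mathcal B$.

Let $s$ be as in the definition of a separated family. The set is open because $|I|\geq s$ and $|V_N(f,I)-V_N(g,I)|\leq2N\|f-g\|_\infty$.

Now let $f_0\in\mathcal B$ and $0<\kappa<1$. Put $f_1=(1-\kappa)f_0$, and choose $m\in\bbn$ with $\tau:=2/m\leq\min\{\kappa,\kappa s/2\}$. Divide every $I\in\mathcal T$ into $m$ equal pieces, which have length at most $\tau$. On each piece, let $f$ agree with $f_1$ at the endpoints, first increasing with slope $1$ and then decreasing with slope $-1$. Put $f=0$ outside $U$.

On its domain, $|f-f_1|\leq\tau$. Also, $f$ is $1$-Lipschitz on each member of $\mathcal T$ and on $X\setminus U$. If $x$ and $y$ belong to two different ones of these sets, then $q(x-y)\geq s$, so
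\[
|f(x)-f(y)|\leq(1-\kappa)q(x-y)+2\tau\leq q(x-y).
\]
Extend $f$ to $X$ by McShane's theorem, and truncate the extension between $f_1-\tau$ and $f_1+\tau$. This gives $f\in\mathcal B$ with $\|f-f_0\|_\infty\leq2\kappa$. For $N=2jm$, each piece consists of $2j$ parts, and at most one of them has the peak in its interior. Hence $V_N(f,I)\geq(1-\frac1{2j})|I|$ for all $I\in\mathcal T$, and the claim follows.

By Baire's theorem there is $f\in\mathcal B$ whose total variation on every $I\in\mathcal S$ equals $|I|$. As $f$ is $1$-Lipschitz, this is (b).
\end{proof}

The next proposition is the key step. It says that a nonlinear perturbation of this function can attain its norm only in a direction where a linear perturbation of $q$ does.

\begin{proposition}\label{prop:rigid}
Let $q$ be an equivalent norm on $X$ with $\sup_{B_X}q=1$, and let $f$ be given by Lemma \ref{lem:typical}. For $\lambda=(\lambda_n)_n\in\ell_\infty$, let $f^{(\lambda)}$ be equal to $\lambda_nf$ on $U_n$ and to $0$ outside $U$.
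\begin{enumerate}
\itemsep0.25em
\item[\textup{(a)}] We have $q_{f^{(\lambda)}}=\|\lambda\|_\infty\,q$. In particular, $\lambda\mapsto f^{(\lambda)}$ is a linear isometry from $\ell_\infty$ into $\Lip(X)$.
\item[\textup{(b)}] Let $\|\lambda\|_\infty=1$ and $0<\eps\leq1/4$. Suppose that $g\in\Lip(X)$ attains its norm in the direction $u$ and that $\|g-f^{(\lambda)}\|\leq\eps$. Then there is $x^*\in X^*$ with $\|x^*\|\leq6\eps$ such that $q+x^*$ attains its supremum on $B_X$ at $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a): If $x$ and $y$ do not lie in the same $U_n$, then $[x,y]$ contains a point $z\notin U$, and
\[
|f^{(\lambda)}(x)-f^{(\lambda)}(y)|\leq\|\lambda\|_\infty\big(q(x-z)+q(z-y)\big)=\|\lambda\|_\infty\,q(x-y).
\]
The same bound is clear when they lie in the same $U_n$. Conversely, Lemma \ref{lem:typical}(b) gives $q_{f^{(\lambda)}}(y-x)\geq|\lambda_n|q(y-x)$ whenever $[x,y]\in\mathcal S$ lies in $U_n$. By density and homogeneity, $q_{f^{(\lambda)}}\geq|\lambda_n|q$ for every $n$.

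(b): Write $h=f^{(\lambda)}$, $L=\|g\|$ and $w=g-(1-\eps)h$. Then $L\geq1-\eps$ and $\|w\|\leq2\eps$.

\textbf{Claim A}: For every $n\in\bbn$ and $v\in X$,
\begin{equation}\label{eq:summand}
p_{g,U_n}(v)\leq p_{w,U_n}(v)+(1-\eps)|\lambda_n|q(v)\leq L\|v\|.
\end{equation}

The first inequality follows from $g=w+(1-\eps)h$. For the second, let $[x,y]\in\mathcal S$ lie in $U_n$. Put $v=y-x$ and $c=|\lambda_n|q(v)$, so that $c\leq\|v\|$. Primes will denote derivatives along $t\mapsto x+tv$. Almost everywhere, $h'=c$ or $h'=-c$. Where $h'=c$,
\[
w'=g'-(1-\eps)c\leq L\|v\|-(1-\eps)c.
\]
Where $h'=-c$,
\[
w'=(g-h)'+\eps h'\leq\eps(\|v\|-c)\leq(1-\eps)(\|v\|-c)\leq L\|v\|-(1-\eps)c.
\]
Integrating, we get
\[
w(y)-w(x)\leq L\|y-x\|-(1-\eps)|\lambda_n|q(y-x).
\]
Both sides are continuous in $(x,y)$, so this holds for all $x,y\in U_n$. The claim follows.

\textbf{Claim B}: $\sup_np_{g,U_n}(u)=L$.

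Let $\eps<c<L$. Since $p_g(u)=L$, there is $x\in X$ such that $t\mapsto g(x+tu)$ has derivative greater than $c$ on a set of positive measure. Almost everywhere on this set, $t\mapsto h(x+tu)$ has positive derivative. The derivative of a Lipschitz function on $\bbr$ vanishes almost everywhere on its zero set. Hence $h(x+tu)\neq0$ for some $t$ in our set. The point $x+tu$ then lies in some $U_n$, and $p_{g,U_n}(u)>c$.

By Claim B we can choose indices $n_k$, possibly with repetitions, such that $p_{g,U_{n_k}}(u)\to L$ and $|\lambda_{n_k}|$ converges to some $\mu$. Since $p_{g,U_n}(u)\leq|\lambda_n|+\eps$, we have $\mu\geq1-2\eps$. The function $r=\limsup_kp_{w,U_{n_k}}$ is sublinear, and $|r|\leq2\eps\|\cdot\|$. By \eqref{eq:summand},
\[
r+(1-\eps)\mu q\leq L\|\cdot\|,\quad\text{with equality at }u.
\]
The Hahn--Banach theorem gives a linear functional $y^*\leq r$ with $y^*(u)=r(u)$. Thus $y^*+(1-\eps)\mu q$ attains its supremum on $B_X$ at $u$. We take $x^*=y^*/((1-\eps)\mu)$, whose norm is at most $2\eps/(\frac34\cdot\frac12)\leq6\eps$.
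\end{proof}

We can now answer \ref{q1}. The easy implication below adapts the way in which Stegall's principle is applied to seminorms in \cite[Section 3]{KMS16}.

\begin{theorem}\label{thm:dira}
For a Banach space $X$, the set $\dira(X)$ is dense in $\Lip(X)$ if and only if $X$ has property $\Ap$. If $X$ fails property $\Ap$, then
\[
\big(\Lip(X)\setminus\overline{\dira(X)}\big)\cup\{0\}\text{ isometrically contains }\ell_\infty.
\]
\end{theorem}

\begin{proof}
Assume that $X$ has property $\Ap$, and let $f\in\Lip(X)$ be non-zero. There is $x^*$ of arbitrarily small norm such that $q_f+x^*$ attains its supremum on $B_X$ at some $u$. This supremum is positive, so $\|u\|=1$. Choose $\sigma\in\{-1,1\}$ with $q_f(u)=p_{\sigma f}(u)$. Then
\[
p_{\sigma f+x^*}=p_{\sigma f}+x^*\leq q_f+x^*,\quad\text{with equality at }u.
\]
So $\sigma f+x^*\in\dira(X)$, and therefore $f+\sigma x^*\in\dira(X)$.

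Assume now that $X$ fails property $\Ap$. Take a continuous seminorm $q_0$ and $\eps_0>0$ such that $q_0+x^*$ does not attain its supremum on $B_X$ whenever $\|x^*\|<\eps_0$. Put $c=1+\sup_{B_X}q_0$ and $q=(q_0+\|\cdot\|)/c$. This is an equivalent norm with $\sup_{B_X}q=1$. If $q+x^*$ attains its supremum on $B_X$ at a point of $S_X$, then so does $q_0+cx^*$, and hence $\|x^*\|\geq\eps_0/c$. Proposition \ref{prop:rigid} now gives an isometric copy $\{f^{(\lambda)}:\lambda\in\ell_\infty\}$ of $\ell_\infty$ with
\[
\dist\big(f^{(\lambda)},\dira(X)\big)\geq\min\Big\{\frac14,\frac{\eps_0}{6c}\Big\}\,\|\lambda\|_\infty.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:A}
If $\dira(X)$ is dense in $\Lip(X)$, then $X$ has property A. In particular, $\dira(X)$ is not dense when $X$ is $c_0$, $L_1[0,1]$ or $C[0,1]$.
\end{corollary}

\begin{proof}
Let $T:X\to Y$ be a non-zero operator and put $q(v)=\|Tv\|$. By Theorem \ref{thm:dira}, there is $x^*$ of arbitrarily small norm such that $q+x^*$ attains its supremum on $B_X$ at some $u\in S_X$. By symmetry, $x^*(u)\geq0$ and $u$ also maximizes $q+|x^*|$. Write $Tu=\|Tu\|y$ with $y\in S_Y$. Then $v\mapsto Tv+x^*(v)y$ attains its norm at $u$.
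\end{proof}

Following \cite{KMS16}, we say that $X$ has the \textit{directional Bishop--Phelps--Bollob\'as property} if for every $\eps>0$ there is $\delta>0$ with the following property. Whenever $\|f\|=1$, $v\in S_X$ and $p_f(v)>1-\delta$, there is a norm-one $g$ with $\|g-f\|<\eps$ that attains its norm in a direction $u$ with $\|u-v\|<\eps$. Proposition \ref{prop:rigid} restricts this property even in finite dimensions. A linear counterpart appears in \cite{ACKLM15}.

\begin{corollary}
If $X$ has the directional Bishop--Phelps--Bollob\'as property and an equivalent strictly convex norm, then the extreme points of $B_X$ are dense in $S_X$. In particular, a two-dimensional space has this property if and only if it is strictly convex.
\end{corollary}

\begin{proof}
Let $v\in S_X$ and $0<\eps\leq1/4$, and take $\delta$ as in the definition. Adding a small multiple of a strictly convex norm to $\|\cdot\|$ and normalizing, we get a strictly convex equivalent norm $q$ with $\sup_{B_X}q=1$ and $q(v)>1-\delta$. By Proposition \ref{prop:rigid}(a), we have $p_{f^{(\lambda)}}(v)>1-\delta$ for one of the sequences $\lambda=\pm(1,1,\ldots)$. By part (b), some function $q+x^*$ attains its supremum on $B_X$ at a point $u\in S_X$ with $\|u-v\|<\eps$.

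Suppose that $u=(u_1+u_2)/2$ with $u_1,u_2\in B_X$. Then $u_1,u_2\in S_X$ and $q(u_1+u_2)=q(u_1)+q(u_2)$, so $u_1=u_2$. Thus $u$ is an extreme point. In dimension two, denseness of the extreme points means strict convexity, and the converse is the main theorem of \cite{KMS16}.
\end{proof}

\section{Residuality of Lipschitz maps attaining their norm through a derivative}\label{section:der}

We now turn to \ref{q2}. A function attains its supremum \textit{strongly} at a point if every maximizing sequence converges to that point. We use Stegall's principle \cite{Stegall78} in the following form. If $Y$ has the RNP, $D\subseteq Y$ is non-empty, closed and bounded, and $\phi:D\to\bbr$ is bounded and continuous, then there are functionals $y^*$ of arbitrarily small norm such that $\phi+y^*$ attains its supremum on $D$ strongly.

We say that $X$ has the \textit{strong property $\Ap$} if the supremum in the definition of property $\Ap$ can always be attained strongly. Recall that $X$ has \textit{property $\alpha$} \cite{Schachermayer83} if there are $0\leq\rho<1$ and pairs $(x_i,x_i^*)\in S_X\times S_{X^*}$ such that $x_i^*(x_i)=1$, $|x_i^*(x_j)|\leq\rho$ for $i\neq j$, and $B_X$ is the closed convex hull of the points $\pm x_i$. The arguments for (b) and (c) below follow the patterns of \cite{L63} and \cite{Schachermayer83}.

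\begin{lemma}\label{lem:strong}
A Banach space $X$ has the strong property $\Ap$ in each of the following cases:
\begin{enumerate}
\itemsep0.25em
\item[\textup{(a)}] $X$ has the RNP;
\item[\textup{(b)}] $X$ has property $\Ap$ and an equivalent LUR norm;
\item[\textup{(c)}] $X$ has property $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (a) is Stegall's principle. For the other two, fix a continuous seminorm $q$ and $\eps>0$.

(b): Let $|\cdot|\leq\|\cdot\|$ be an equivalent LUR norm. Choose $x^*$ with $\|x^*\|<\eps$ such that $q+\eps|\cdot|+x^*$ attains its supremum $L>0$ on $B_X$ at some $u\in S_X$. Take a functional $u^*\leq|\cdot|$ with $u^*(u)=|u|$, and put $y^*=x^*+\eps u^*$. Then $\|y^*\|<2\eps$ and
\[
(q+y^*)(v)\leq L\|v\|-\eps\big(|v|-u^*(v)\big),
\]
with equality at $u$. So every maximizing sequence $(v_n)$ satisfies $\|v_n\|\to1$ and $u^*(v_n/|v_n|)\to1$. Local uniform rotundity gives $v_n/|v_n|\to u/|u|$, and hence $v_n\to u$.

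(c): Choose $i$ with $q(x_i)>\sup_{B_X}q-\eps(1-\rho)$, and put $\Phi=q+\eps x_i^*$. There is $c>0$ such that $\Phi\leq\Phi(x_i)-c$ at $-x_i$ and at all $\pm x_j$ with $j\neq i$. By convexity and continuity, $\Phi(v)\leq\Phi(x_i)-\frac c2\|v-x_i\|$ for all $v\in B_X$.
\end{proof}

To produce a derivative we have to locate a direction, a value and a point. We begin with the first two. On any Banach space consider the pseudometric $d_\pm(a,b)=\min\{\|a-b\|,\|a+b\|\}$. Every $d_\pm$-Cauchy sequence converges in norm after a change of signs. For $F\in\Lip(X,Y)$ and $\delta>0$, put
\[
\Delta_\delta(F):=\big\{(v,Q_F(x,v,t)): x\in X,\ v\in S_X,\ t>0,\ \|Q_F(x,v,t)\|>\|F\|-\delta\big\}.
\]
Let $\omega_X(F)$ and $\omega_Y(F)$ be the limits, as $\delta\to0$, of the $d_\pm$-diameters of the projections of $\Delta_\delta(F)$ to $X$ and to $Y$. In the next lemma, Stegall's principle is applied in the range space as in \cite{CCJM22}.

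\begin{lemma}\label{lem:omega}
If $X$ has the strong property $\Ap$ and $Y$ has the RNP, then the set of all $F\in\Lip(X,Y)$ with $\omega_X(F)=\omega_Y(F)=0$ is residual.
\end{lemma}

\begin{proof}
Suppose that $\|G-F\|\leq\eta<\delta/2$. For each $(v,y)\in\Delta_{\delta-2\eta}(G)$ there is $(v,y')\in\Delta_\delta(F)$ with $\|y-y'\|\leq\eta$. So $\omega_X$ and $\omega_Y$ are upper semicontinuous. It suffices to show that the open sets $\{\omega_X<\tau\}$ and $\{\omega_Y<\tau\}$ are dense for every $\tau>0$. Fix $F\neq0$ and $\eps>0$.

Choose $x^*$ with $\|x^*\|<\eps$ such that $q_F+x^*$ strongly attains its supremum $L$ on $B_X$ at some $u\in S_X$. By symmetry, $x^*(u)\geq0$, and there is $\eta>0$ such that
\[
v\in B_X,\quad q_F(v)+|x^*(v)|>L-2\eta\quad\Longrightarrow\quad d_\pm(v,u)\leq\tau/3.
\]
Take a quotient $y=Q_F(x,u,t)$ with $\|y\|>q_F(u)-\eta$, and write $y=\|y\|y_0$ with $y_0\in S_Y$. The map $G=F+x^*(\cdot)y_0$ satisfies $\|G-F\|<\eps$, $\|G\|>L-\eta$ and $q_G\leq q_F+|x^*|$. Hence every direction $v$ occurring in $\Delta_\eta(G)$ satisfies $d_\pm(v,u)\leq\tau/3$, and so $\omega_X(G)<\tau$.

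Next, let $D$ be the closure of $\{Q_F(x,v,t):x\in X,\ v\in S_X,\ t>0\}$, which is a bounded symmetric subset of $Y$. Choose $y^*$ with $\|y^*\|<\eps$ such that $\|\cdot\|+y^*$ strongly attains its supremum on $D$ at some $z$. Then $z\neq0$ and $y^*(z)\geq0$. Put $Ay=y+y^*(y)z/\|z\|$ and $G=A\circ F$, so that $\|G-F\|\leq\eps\|F\|$. For $y\in D$,
\[
\|Ay\|\leq\|y\|+|y^*(y)|\leq\|z\|+y^*(z)=\|Az\|.
\]
Thus $\|G\|=\|Az\|$. If $y_n\in D$ and $\|Ay_n\|\to\|G\|$, then $d_\pm(y_n,z)\to0$. Hence $\omega_Y(G)=0$.
\end{proof}

To locate the point, let $\lip F(x)$ be the limit, as $r\to0$, of the Lipschitz constant of $F$ on the ball of radius $r$ centered at $x$. The function $\lip F$ is upper semicontinuous, and its supremum is $\|F\|$ because $X$ is convex. So the sets
\[
E_\delta(F):=\{x\in X:\lip F(x)\geq\|F\|-\delta\},\qquad\delta>0,
\]
are closed and non-empty. We say that $F$ is \textit{$\tau$-localized} if there are $\delta,r>0$, $u\in S_X$ and $z\in Y$ such that $\diam E_\delta(F)\leq\tau$, $\|z\|\geq\|F\|-\tau$, and
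\[
\|Q_F(x,u,t)-z\|\leq\tau\quad\text{whenever }x\in E_\delta(F)\text{ and }0<|t|\leq r.
\]

The following lemma makes a map steeper precisely on a set where its difference quotients are under control. The perturbation is a weighted path distance, a device used for other purposes in \cite{AGPP22,Bate20}. The control of difference quotients by a maximal inequality is in the spirit of \cite{LP00,Preiss90}.

\begin{lemma}\label{lem:boost}
Let $F\in\Lip(X,Y)$ satisfy $\|F\|=1$ and $\omega_X(F)=\omega_Y(F)=0$. For every $0<\eps<1$ there is a $2\eps$-localized map $G\in\Lip(X,Y)$ with $\|G-F\|\leq\eps$.
\end{lemma}

\begin{proof}
Choose one element from each $\Delta_{1/n}(F)$. By hypothesis, a subsequence converges to some $(u,z)\in S_X\times S_Y$. Take norm-one functionals $u^*$ and $z^*$ with $u^*(u)=z^*(z)=1$. The function $\varphi=u^*+z^*\circ F$ is $2$-Lipschitz.

\textbf{Claim A}: There is $0<\theta<1$ such that, for all $x\in X$, $v\in B_X$ and $t\neq0$,
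\[
Q_\varphi(x,v,t)\geq2-\theta\quad\Longrightarrow\quad\|Q_F(x,u,t)-z\|\leq\eps.
\]

Suppose that $Q_\varphi(x_n,v_n,t_n)\to2$ with $v_n\in B_X$, and put $y_n=Q_F(x_n,v_n,t_n)$. Then $u^*(v_n)\to1$ and $z^*(y_n)\to1$, so $\|v_n\|\to1$. Note that $Q_F(x,v,t)=Q_F(x+tv,v,-t)$. Hence, whatever the sign of $t_n$, the pair $(v_n,y_n)/\|v_n\|$ belongs to $\Delta_{\delta_n}(F)$ for some $\delta_n\to0$. It follows that $d_\pm(v_n,u)\to0$ and $d_\pm(y_n,z)\to0$. The functionals $u^*$ and $z^*$ determine the signs, so $v_n\to u$ and $y_n\to z$. Since $\|Q_F(x_n,u,t_n)-y_n\|\leq\|u-v_n\|$, the claim follows.

Put $\kappa=\theta/40$ and $\delta=\eps\kappa/4$. By the choice of $(u,z)$, there are $a\in X$ and $\ell>0$ with
\begin{equation}\label{eq:chord}
z^*\big(Q_F(a,u,\ell)\big)\geq1-\delta.
\end{equation}
Dividing the segment into equal parts and keeping a suitable one, we may assume that $\ell\leq\eps/4$. Put $b=a+\ell u$, $r=\ell/8$ and
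\[
C=\big\{x\in X:\|x-a\|\leq2\ell,\ \|Q_F(x,u,t)-z\|\leq\eps\text{ for all }0<|t|\leq r\big\}.
\]
This set is closed and has diameter at most $\eps$. For $x\in X$ define
\[
h(x)=\inf_\gamma\int_0^{s_0}\big(1-\kappa+\kappa\chi_C(\gamma(s))\big)\,ds,
\]
where $\gamma:[0,s_0]\to X$ runs over the polygonal paths from $a$ to $x$ parametrized by arc length. Then $h(a)=0$ and $h$ is $1$-Lipschitz. Since $C$ is closed, $\lip h\leq1-\kappa$ outside $C$.

\textbf{Claim B}: $h(b)\geq(1-\kappa/2)\ell$.

Let $\gamma:[0,s_0]\to X$ be such a path from $a$ to $b$, so that $s_0\geq\ell$. If $s_0\geq\ell/(1-\kappa)$, the integral is at least $\ell$. So assume that $s_0<\ell/(1-\kappa)$, and note that then $s_0\leq(1+2\kappa)\ell\leq2\ell$. The function $\psi=2-(\varphi\circ\gamma)'$ is non-negative, and by \eqref{eq:chord},
\[
\int_0^{s_0}\psi=2s_0-\big(\varphi(b)-\varphi(a)\big)\leq2(1+2\kappa)\ell-(2-\delta)\ell\leq5\kappa\ell.
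\]
Let $N$ be the set of $s\in[0,s_0]$ such that $\frac1t\int_s^{s+t}\psi>\theta$ for some $t\neq0$ with $s+t\in[0,s_0]$. By the weak type inequality for the Hardy--Littlewood maximal function on the line, $N$ has measure at most $\frac2\theta\cdot5\kappa\ell=\ell/4$.

Let $s\in[r,s_0-r]\setminus N$ and $0<|t|\leq r$. The vector $v=(\gamma(s+t)-\gamma(s))/t$ lies in $B_X$, and
\[
Q_\varphi(\gamma(s),v,t)=2-\frac1t\int_s^{s+t}\psi\geq2-\theta.
\]
By Claim A, $\gamma(s)\in C$. So $\gamma^{-1}(C)$ has measure at least $s_0-2r-\ell/4\geq\ell/2$. The integral along $\gamma$ is therefore at least $(1-\kappa)\ell+\kappa\ell/2$, which proves the claim.

Put $G=F+\eps(h-h(0))z$. Then $\|G-F\|\leq\eps$. By \eqref{eq:chord} and Claim B,
\[
\|G\|\geq z^*\big(Q_G(a,u,\ell)\big)\geq1-\delta+\eps\Big(1-\frac\kappa2\Big)=1+\eps-\frac34\eps\kappa.
\]
Outside $C$ we have $\lip G\leq1+\eps-\eps\kappa$. Hence $E_{\eps\kappa/8}(G)\subseteq C$. Finally, $\|z\|\geq\|G\|-\eps$, and $\|Q_G(x,u,t)-z\|\leq2\eps$ for $x\in C$ and $0<|t|\leq r$. So $G$ is $2\eps$-localized.
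\end{proof}

\begin{theorem}\label{thm:der}
If $X$ has the strong property $\Ap$ and $Y$ has the RNP, then $\der(X,Y)$ is residual in $\Lip(X,Y)$. In particular, this holds whenever both $X$ and $Y$ have the RNP.
\end{theorem}

\begin{proof}
Let $\mathcal O_\tau$ be the interior of the set of $\tau$-localized maps. Suppose that $F$ is $\tau/2$-localized with parameters $\delta,r,u,z$, and that $\|G-F\|\leq\min\{\delta/4,\tau/2\}$. Then $E_{\delta/2}(G)\subseteq E_\delta(F)$, and $G$ is $\tau$-localized with parameters $\delta/2,r,u,z$. So $F\in\mathcal O_\tau$. Also, if $F$ is $\tau$-localized and $c>0$, then $cF$ is $\max\{c,1\}\tau$-localized. Lemmas \ref{lem:omega} and \ref{lem:boost} therefore show that every $\mathcal O_\tau$ is dense.

It remains to prove that every $F\in\bigcap_k\mathcal O_{1/k}$ with $\omega_X(F)=0$ belongs to $\der(X,Y)$. As $\delta$ decreases to $0$, the non-empty closed sets $E_\delta(F)$ decrease and their diameters tend to $0$. So they have a common point $x_0$. For each $k$ we obtain $r_k>0$, $u_k\in S_X$ and $z_k\in Y$ with $\|z_k\|\geq\|F\|-1/k$ and
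\[
\|Q_F(x_0,u_k,t)-z_k\|\leq1/k\quad\text{for }0<|t|\leq r_k.
\]
Since $\omega_X(F)=0$, the sequence $(u_k)$ is $d_\pm$-Cauchy. The conditions above are unchanged when $(u_k,z_k)$ is replaced by $(-u_k,-z_k)$, so we may assume that $u_k\to u\in S_X$. Then
\[
\|Q_F(x_0,u,t)-z_k\|\leq1/k+\|F\|\,\|u_k-u\|\quad\text{for }0<|t|\leq r_k.
\]
The right-hand side tends to $0$ as $k\to\infty$. Hence $Q_F(x_0,u,t)$ satisfies the Cauchy condition as $t\to0$, and its limit has norm $\|F\|$.
\end{proof}

For the converse we need one more standard fact. A map $\gamma:[0,1]\to Y$ is \textit{$\eps$-differentiable} at $s\in(0,1)$ if there is $y\in Y$ such that $\|\gamma(s+t)-\gamma(s)-ty\|\leq\eps|t|$ for all small $t$. A space $Y$ has the RNP if every Lipschitz map $\gamma:[0,1]\to Y$ has, for every $\eps>0$, a point of $\eps$-differentiability \cite[Theorem 5.21]{BL00}. The necessity of the RNP of the range goes back to \cite{CCM20}; we include the short argument. Recall also that every separable space has an equivalent LUR norm \cite{DGZ93}.

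\begin{theorem}\label{thm:pairs}
Let $X$ be a Banach space with the RNP or with an equivalent LUR norm, and let $Y$ be any Banach space. The following are equivalent:
\begin{enumerate}
\itemsep0.25em
\item[\textup{(a)}] $\der(X,Y)$ is dense in $\Lip(X,Y)$;
\item[\textup{(b)}] $X$ has property $\Ap$ and $Y$ has the RNP;
\item[\textup{(c)}] $\der(X,Y)$ is residual in $\Lip(X,Y)$.
\end{enumerate}
The implication \textup{(a)}$\Rightarrow$\textup{(b)} holds for every Banach space $X$.
\end{theorem}

\begin{proof}
The implication (b)$\Rightarrow$(c) follows from Lemma \ref{lem:strong} and Theorem \ref{thm:der}, and (c)$\Rightarrow$(a) is Baire's theorem. Assume (a), and let $0<\eps<1/4$.

Let $f\in\Lip(X)$ have norm one and fix $y_0\in S_Y$. Choose $G\in\der(X,Y)$ with $\|G-f(\cdot)y_0\|<\eps$. Let $z$ be a directional derivative of $G$ of norm $\|G\|$, and take $z^*\in S_{Y^*}$ with $z^*(z)=\|z\|$. The function $g=z^*\circ G$ belongs to $\der(X)$. It satisfies $\|g\|>1-\eps$ and $\|g-z^*(y_0)f\|<\eps$. So $|z^*(y_0)|>1-2\eps$, and one of $\pm g$ is within $3\eps$ of $f$. By Theorem \ref{thm:dira}, $X$ has property $\Ap$.

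Now let $\gamma:[0,1]\to Y$ have Lipschitz constant $1$, with $\gamma(0)=0$. Extend it by constants to $\bbr$, fix $x^*\in S_{X^*}$, and choose $G\in\der(X,Y)$ with $\|G-\gamma\circ x^*\|<\eps$. Let $z$ be a derivative of $G$, at a point $x$ in a direction $u\in S_X$, with $\|z\|=\|G\|>1-\eps$. Put $s=x^*(x)$ and $c=x^*(u)$. For all small $t$,
\[
\|\gamma(s+ct)-\gamma(s)-tz\|\leq\eps|t|.
\]
This forces $|c|\geq1/2$ and $s\in(0,1)$, and it shows that $\gamma$ is $2\eps$-differentiable at $s$. Hence $Y$ has the RNP.
\end{proof}

Theorems \ref{thm:dira} and \ref{thm:pairs} give a dichotomy for separable $X$. Either the typical Lipschitz function attains its norm through a derivative, or an isometric copy of $\ell_\infty$ meets $\overline{\dira(X)}$ only at zero. In particular, if one of the sets $\der(X)$, $\ldira(X)$, $\dira(X)$ is dense, then all three are. We also obtain the announced characterization of the RNP.

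\begin{corollary}\label{cor:rnp}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\itemsep0.25em
\item[\textup{(a)}] $X$ has the RNP;
\item[\textup{(b)}] $\der(Z)$ is residual in $\Lip(Z)$ for every $Z$ isomorphic to $X$;
\item[\textup{(c)}] $\dira(Z)$ is dense in $\Lip(Z)$ for every $Z$ isomorphic to $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:der} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. If (c) holds, then every equivalent norm on $X$ has property A by Corollary \ref{cor:A}. So $X$ has the RNP by \cite{Huff80}.
\end{proof}

\begin{remark}\label{rem:alpha}
Every separable space has an equivalent norm with property $\alpha$ \cite{Schachermayer83}. By Lemma \ref{lem:strong}(c) and Theorem \ref{thm:der}, $\der(X)$ is residual for that norm. In particular, property $\Ap$ does not imply the RNP.
\end{remark}

\section{Comparison with Lindenstrauss's property A}\label{section:A}

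In view of Corollary \ref{cor:A}, one may ask whether property A already implies the denseness of $\dira(X)$. It does not. The reason is that an operator can be perturbed by composing it with a small rotation, and adding a linear functional to a seminorm cannot imitate this.

\begin{theorem}
There is a separable Banach space $X$ with property A such that $\dira(X)$ is not dense in $\Lip(X)$.
\end{theorem}

\begin{proof}
Let $E$ be the complex space $L_1[0,1]$ regarded as a real Banach space, and let $B_E$ be its usual unit ball. Let $(z_n)$ be dense in the set of real-valued functions of norm one, and let $(\theta_j)$ be dense in $[0,2\pi]$. Write $(e_{j,n})$ for the unit vector basis of $\ell_1(\bbn^2)$. For $j,n\in\bbn$ put $\phi_j=2^{-j-4}$, $c_j=\phi_j^2$ and
\[
a_{j,n}=(1+c_j)e^{i\theta_j}z_n+\tfrac12c_je_{j,n}\in E\oplus\ell_1(\bbn^2).
\]
Let $X$ be $E\oplus\ell_1(\bbn^2)$ with the equivalent norm whose unit ball is the closed convex hull of
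\[
K=B_E\cup\{\pm e_{j,n}:j,n\in\bbn\}\cup\{\pm a_{j,n}:j,n\in\bbn\}.
\]
For fixed $j$ the vectors $a_{j,n}$ are uniformly separated, and they approach $B_E$ uniformly in $n$ as $j\to\infty$. So $K$ is closed.

\textbf{Claim A}: $X$ has property A.

For an operator $T:X\to Y$ and $j\geq1$, put
\[
m(T)=\sup_{x\in B_E}\|Tx\|,\qquad m_0(T)=\sup_{k,n}\|Te_{k,n}\|,\qquad m_j(T)=\sup_n\|Ta_{j,n}\|.
\]
Then $\|T\|$ is the supremum of all these numbers, and $\limsup_jm_j(T)\leq m(T)$.

Fix $j\geq0$. The vectors in the definition of $m_j$ have a bounded biorthogonal sequence of functionals, consisting of multiples of the coordinate functionals of $\ell_1(\bbn^2)$. So an arbitrarily small rank-one perturbation of $T$ makes one term in that definition strictly larger than the supremum of the others. This is an open condition. Hence the supremum $m_j(T)$ is attained for all $T$ in a dense open set.

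The open set $\{T:\|T\|>m(T)\}$ is also dense. Indeed, suppose that $\|T\|=m(T)>0$. The set $B_E$ is the closed convex hull of the functions $e^{i\theta}z_n$. By compactness of $[0,2\pi]$, there is $\theta$ with $\sup_n\|T(e^{i\theta}z_n)\|=m(T)$. Choose $\theta_j$ close to $\theta$ and put
\[
S(x+y)=T\big(e^{i(\theta-\theta_j)}x+y\big),\qquad x\in E,\ y\in\ell_1(\bbn^2).
\]
Then $\|S-T\|\leq2|\theta-\theta_j|\,\|T\|$ and $m(S)=m(T)$, while
\[
m_j(S)\geq(1+c_j)m(T)-\tfrac12c_j\|T\|>m(S).
\]

By Baire's theorem, for a dense set of operators $T$ we have $\|T\|>m(T)$ and all the suprema $m_j(T)$ are attained. For such $T$ we have $\|T\|=m_j(T)$ for some $j\geq0$, so $T$ attains its norm.

\textbf{Claim B}: $X$ fails property $\Ap$.

For $x\in E$ and $y\in\ell_1(\bbn^2)$, define
\[
q(x+y)=\|x\|_1+\sum_{j=1}^\infty2^{-j}\big\|\operatorname{Im}(e^{-i\theta_j}x)\big\|_1.
\]
Suppose that $X$ has property $\Ap$. By Lemma \ref{lem:strong}(b), there is $x^*$ with $\|x^*\|<1$ such that $\Phi=q+x^*$ strongly attains its supremum on $B_X$ at some $u$. Since $\Phi$ is convex and $K$ is closed, $u$ belongs to $K$ and is an extreme point of $B_X$. The set $B_E$ has no extreme points, so $u\notin B_E$. Also $\Phi(u)\geq1>\Phi(\pm e_{j,n})$. Changing the sign of $x^*$ if necessary, we may therefore assume that $u=a_{j,n}$ for some $j$ and $n$.

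Put $b=e^{i\theta_j}z_n$, $b_\pm=e^{\pm i\phi_j}b\in B_E$ and $M=\Phi(b)$. Then $M\leq3$ and
\[
\Phi(u)\leq(1+c_j)M+\tfrac12c_j.
\]
The $j$-th term of the series defining $q$ vanishes at $b$ and equals $2^{-j}\sin\phi_j$ at $b_\pm$. The remaining part of $\Phi$ is sublinear, and $(b_++b_-)/2=(\cos\phi_j)b$. Therefore
\[
\Phi(u)\geq\frac{\Phi(b_+)+\Phi(b_-)}2\geq M\cos\phi_j+2^{-j}\sin\phi_j.
\]
Combining the two estimates, we get
\[
8\phi_j^2\leq2^{-j}\sin\phi_j\leq3(1+c_j-\cos\phi_j)+\tfrac12c_j\leq5\phi_j^2,
\]
which is impossible. This proves Claim B, and Theorem \ref{thm:dira} completes the proof.
\end{proof}

\begin{remark}
One case of \ref{q2} is not settled here. We do not know whether property $\Ap$ implies the denseness of $\der(X)$, or of $\ldira(X)$, for a (necessarily non-separable) space $X$ that fails the strong property $\Ap$. Theorem \ref{thm:dira} and Corollary \ref{cor:rnp} hold for all Banach spaces.
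\end{remark}

\end{document}
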